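\documentclass[12pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[theorem]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\cnd}{\mskip 2mu | \mskip 2mu}
\DeclareMathOperator{\KS}{C}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bX}{\mathbf{X}}

\title{Plain stopping time complexity\\ for any number of input tapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andreev, Posobin and Shen proved that five definitions of plain stopping time complexity are equivalent for one input tape, and asked what happens for two. The definitions use (a)~machines, (b)~prefix-free sets, (c)~monotone conditions, (d)~a cardinality restriction and (e)~oracles. We find all relations between these quantities for every number $d$ of tapes, with $O(1)$ precision. Definitions (b) and (c) always give the same value~$m$, and (d) and (e) give the same value~$n$. If $t$ is the value given by~(a), then for $d\ge2$ the possible triples are exactly those with
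$$n\le m\le(2^d-1)\,n,\qquad m\le t.$$
In particular, the one-tape equality $m=n$ is the first case of an inequality whose optimal factor is $2^d-1$. We also answer the two other questions from their paper.
\end{abstract}

\section{Introduction: stopping on several tapes}

A clerk goes through a ledger and has to be told on which page to stop; turning one page too many is forbidden. A short instruction, such as ``stop at the first red entry'', may single out a very distant page. Now give the clerk two ledgers. An instruction may then identify the right pair of pages beyond doubt and still be impossible to follow, because the clerk cannot tell in which ledger it is safe to turn the next page.

To make this precise, fix $d\ge1$. A \emph{tuple} $\bx=(x_1,\ldots,x_d)$ consists of $d$ binary strings, and a \emph{point} $\bX$ consists of $d$ infinite binary sequences. The prefix relation $\preceq$ is understood componentwise. Two tuples are \emph{compatible} if they are prefixes of a common point. There are five natural ways to measure the information needed to stop at $\bx$:
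\begin{itemize}
\item[(a)] the least plain complexity of a machine with $d$ one-way input tapes that reads exactly $\bx$ and halts;
\item[(b)] the least plain complexity of a program that enumerates a set of pairwise incompatible tuples containing $\bx$;
\item[(c)] the complexity $\KS(\bx\cnd\bx*)$, where a description must remain valid when the condition is extended;
\item[(d)] the minimal upper semicomputable function $f$ such that, for all $n$, every point has fewer than $2^n$ prefixes $\bx$ with $f(\bx)<n$;
\item[(e)] the maximum of the relativized complexity $\KS^{\bX}(\bx)$ over all points $\bX\succeq\bx$.
\end{itemize}
We refer to~\cite{suv} for the basic facts on Kolmogorov complexity. Constants in $O(1)$ may depend on~$d$, and logarithms are binary.

Stopping time complexity for $d=1$ is due to Vovk and Pavlovic~\cite{vp}. The main result of Andreev, Posobin and Shen~\cite{aps} says that for $d=1$ the five quantities coincide up to $O(1)$; characterization~(d) also appears in the extended version of~\cite{vp}. Machines with two input tapes were used by Chernov, Hutter and Schmidhuber~\cite{chs}. Question~1 of~\cite{aps} asks for a characterization of their domains, and whether the resulting complexity has equivalent definitions such as~(c).

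We extend the result of~\cite{aps} to all $d$. Section~\ref{sec:pos} shows that (b) is always equivalent to~(c), and (d) to~(e). Write $T(\bx)$ for quantity~(a) and $S(\bx)$ for quantity~(e). Our main result has two halves. First, up to $O(1)$,
$$
S(\bx)\le\KS(\bx\cnd\bx*)\le(2^d-1)\,S(\bx),\qquad \KS(\bx\cnd\bx*)\le T(\bx)
$$
(Theorem~\ref{thm:upper}). Second, for $d\ge2$ there are no other restrictions: \emph{every} triple of nonnegative integers that satisfies these inequalities is attained, up to $O(1)$, by some tuple (Theorem~\ref{thm:triples}). So the exact factor is $3$ for two tapes and $7$ for three, while $T$ is not bounded by any function of the other quantities. We also characterize the domains of machines (Proposition~\ref{prop:domains}) and give short answers to Questions~2 and~3 of~\cite{aps} (Proposition~\ref{prop:finite} and Theorem~\ref{thm:oracle}, respectively).

The core of the proof is a tight bound for on-line coloring of dyadic boxes. Their intersection graphs are unions of comparability graphs, which gives polynomial upper bounds. For arbitrary unions of comparability graphs the product bound is known to be tight~\cite{union}, but that statement does not provide boxes. For $N$ boxes in $\mathbb{R}^{d+1}$, Tomon~\cite{tomon} showed that the ratio of chromatic number to clique number can be of order $(\log N/\log\log N)^{d-1}$. We need a bound in terms of the clique number alone, and construct dyadic boxes in $\mathbb{R}^{d+1}$ with clique number $O(k)$ and chromatic number $k^{2^d-1}$. Our tool is the partite construction of Ne\v set\v ril and R\"odl~\cite{nr}, in the iterated form of Hubi\v cka and Ne\v set\v ril~\cite{hn}; see also~\cite{hk}.

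\section{Equivalent definitions}\label{sec:pos}

\subsection{Machines and their domains}

A \emph{machine} is a deterministic Turing machine with $d$ one-way read-only input tapes without end markers. It requests input bits one at a time, from tapes of its choice. It \emph{stops at} $\bx$ if, on the points extending $\bx$, it halts having read exactly~$\bx$. Its \emph{domain} is the set of tuples at which it stops.

\begin{definition}
$T(\bx)$ is the least plain complexity of a machine that stops at~$\bx$.
\end{definition}

We call a set of tuples \emph{prefix-free} if no two distinct elements are compatible. Domains are enumerable and prefix-free, but for $d=2$ the converse fails~\cite[Question~1]{aps}. The missing condition is an effective form of sequentiality in the sense of Kahn and Plotkin~\cite{kp}.

\begin{proposition}\label{prop:domains}
An enumerable prefix-free set $A$ is the domain of a machine if and only if there is a partial computable function $\iota$ with the following property: whenever $\bu$ is a proper prefix of some $\bx\in A$, the value $i=\iota(\bu)$ is defined and $u_i\ne x_i$.
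\end{proposition}

\begin{proof}
Run a machine on $\bu$. If it requests a bit beyond $\bu$, we call the tape of the first such request its \emph{exit tape at} $\bu$. The exit tape can serve as $\iota(\bu)$.

Conversely, let $\iota$ be given. Having read $\bu$, our machine enumerates $A$ until some $\by\succeq\bu$ appears. If $\by=\bu$, it halts; otherwise it reads a bit from tape $\iota(\bu)$ and repeats. It can stop only at elements of $A$. On input $\bx\in A$ the part already read remains a prefix of $\bx$, and since $A$ is prefix-free, the machine halts exactly when this part equals~$\bx$.
\end{proof}

For $d=1$ one can take $\iota=1$. The construction is effective, so it gives the equivalence of (a) and (b) proved in~\cite{aps}.

\subsection{Monotone conditions}

Here the definition and the argument of~\cite{aps} carry over unchanged. A \emph{description mode} is an enumerable set $D$ of triples $(p,\bx,y)$, where $p$ is a string, $\bx$ is a tuple and $y$ is a finite object. We require that $p$ and $\bx$ determine $y$, and that a triple stays in $D$ when $\bx$ is extended. The usual universal construction gives a mode that is optimal up to $O(1)$; we fix such a mode~$D$.

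\begin{definition}
$\KS(y\cnd\bx*)=\min\{|p|\colon(p,\bx,y)\in D\}$.
\end{definition}

\begin{proposition}\label{prop:sets}
Up to $O(1)$, the value $\KS(\bx\cnd\bx*)$ is the least plain complexity of a program that enumerates a prefix-free set containing~$\bx$.
\end{proposition}

\begin{proof}
The set $\{\bx\colon(p,\bx,\bx)\in D\}$ is enumerable given $p$. It is prefix-free: if two of its elements have a common extension, then $p$ describes both under that condition. Conversely, let $p$ be a plain description of an enumerating program. Run the program, skipping every tuple compatible with an earlier one, and let $p$ describe each remaining tuple $\bx$ under all conditions that extend $\bx$. This is a description mode, and it loses no element of a prefix-free set.
\end{proof}

\subsection{Cardinality restrictions and oracles}

Definitions (d) and (e) agree even when the object differs from the condition. All functions in this subsection take values in $\mathbb{N}\cup\{\infty\}$. Call $f(\bx)$ \emph{admissible} if it is upper semicomputable and satisfies the restriction in~(d). Call $f(y,\bx)$ \emph{admissible} if it is upper semicomputable, does not increase when $\bx$ is extended, and for all $\bx$ and $n$ there are fewer than $2^n$ objects $y$ with $f(y,\bx)<n$.

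\begin{definition}
$S(y\cnd\bx)=\max\{\KS^{\bX}(y)\colon\bX\succeq\bx\}$, and $S(\bx)=S(\bx\cnd\bx)$.
\end{definition}

\begin{theorem}\label{thm:oracle}
The functions $S(y\cnd\bx)$ and $S(\bx)$ are admissible. Each is minimal, up to $O(1)$, among the admissible functions with the same arguments.
\end{theorem}

\begin{proof}
Admissibility is checked as in~\cite{aps}. The inequality $S(y\cnd\bx)<n$ says that the effectively open set $\{\bX\colon\KS^{\bX}(y)<n\}$ covers the compact set of points extending $\bx$, and this is an enumerable property. Monotonicity is clear. Both cardinality restrictions hold because a fixed oracle gives complexity less than $n$ to fewer than $2^n$ objects.

Let $f(y,\bx)$ be admissible. Given $n$ and an oracle $\bX$, enumerate the objects $y$ such that $f(y,\bx)<n$ for some $\bx\preceq\bX$. Any finite number of them satisfy this inequality for one and the same long prefix, so there are fewer than $2^n$ of them. Describe each by its number in the enumeration, written with exactly $n$ bits. The description determines $n$, so $\KS^{\bX}(y)\le f(y,\bx)+O(1)$ for all $\bX\succeq\bx$, with a constant independent of~$\bX$. For a function $f(\bx)$, do the same with the prefixes $\bx\preceq\bX$ such that $f(\bx)<n$.
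\end{proof}

\begin{remark}
For $d=1$ this answers Question~3 of~\cite{aps}: the maximum over oracles coincides with the minimal admissible function. It therefore differs from $\KS(y\cnd x*)$, which is shown in~\cite{aps} to be sometimes twice as large as that function.
\end{remark}

\subsection{The quantitative characterization holds up to factor $2^d-1$}

From now on, $q=2^d-1$.

\begin{theorem}\label{thm:upper}
For every $d\ge1$ and every tuple $\bx$,
$$
S(\bx)-O(1)\le\KS(\bx\cnd\bx*)\le qS(\bx)+O(1)\quad\text{and}\quad\KS(\bx\cnd\bx*)\le T(\bx)+O(1).
$$
\end{theorem}

\begin{proof}
Distinct prefixes of a point cannot share a description, so $\KS(\bx\cnd\bx*)$ is admissible, and the first inequality follows from Theorem~\ref{thm:oracle}. The last one follows from Proposition~\ref{prop:sets}.

For the middle inequality we use a \emph{coloring game}. Alice names distinct tuples, one at a time. Bob colors each tuple immediately and permanently, and compatible tuples must get different colors. The \emph{depth} of a set of tuples is the largest size of a pairwise compatible subset. Equivalently, it is the largest number of its elements that are prefixes of one point. Two tuples are \emph{nested} if one is a prefix of the other. The next lemma uses the strategy applied to one tape in~\cite{vp,aps}.

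\begin{lemma}\label{lem:ff}
Suppose that Alice's tuples have depth at most $k$ and that any two compatible ones are nested. If Bob always takes the least legal positive integer as the color, he uses at most $k$ colors.
\end{lemma}

\begin{proof}
Suppose that color $c$ is used. By downward induction on $j$ we find pairwise nested tuples with colors $j,\ldots,c$. Given such a chain with $j>1$, let $\bx$ be the member that extends all the others. Its color exceeds $j-1$, so it is compatible with a tuple $\by$ of color $j-1$. Then $\by$ is compatible, and hence nested, with every member of the chain. At $j=1$ we obtain $c\le k$.
\end{proof}

\begin{lemma}\label{lem:bob}
If Alice's tuples have depth at most $k$, then Bob has a computable strategy that uses at most $k^q$ colors.
\end{lemma}

\begin{proof}
We first record lengths of chains, as in Schmerl's on-line partition into antichains (see~\cite{survey}). For $I\subseteq\{1,\ldots,d\}$, write $\bx\le_I\by$ if $x_i\preceq y_i$ for $i\in I$ and $y_i\preceq x_i$ for $i\notin I$. This is a partial order, and comparable tuples are compatible. Let $r_I(\bx)$ be the greatest length of a $\le_I$-increasing subsequence of Alice's moves that ends with~$\bx$. It is known when $\bx$ is named, and $1\le r_I(\bx)\le k$.

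The \emph{class} of $\bx$ is the list of the numbers $r_I(\bx)$ for the $2^d-2$ nonempty proper subsets~$I$. Suppose that $\bx$ is named before $\by$, and that they are compatible but not nested. Then $\bx\le_I\by$ for one of these subsets, so $r_I(\bx)<r_I(\by)$. Thus Lemma~\ref{lem:ff} applies within each class. With a separate palette for each class Bob needs at most $k^{2^d-2}\cdot k$ colors.
\end{proof}

For each $n$, let Alice enumerate the tuples with $S(\bx)<n$. Their depth is less than $2^n$, so Bob can color them by strings of length $qn$. Such a string determines $n$, and it suffices to enumerate the prefix-free set of tuples of that color. By Proposition~\ref{prop:sets}, $S(\bx)<n$ implies $\KS(\bx\cnd\bx*)\le qn+O(1)$.
\end{proof}

\section{Non-equivalence results}

\subsection{Bob needs $\Omega(k^{2^d-1})$ colors}

The case $k_1=\ldots=k_q=k$ of the next theorem shows that Lemma~\ref{lem:bob} is optimal up to a constant factor. The other cases will give the intermediate values of complexity.

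\begin{theorem}\label{thm:alice}
Let $k_1,\ldots,k_q\le k$ be positive integers with product $K\ge2$. Call the $K$ integer vectors $\alpha=(\alpha_1,\ldots,\alpha_q)$ with $0\le\alpha_j<k_j$ \emph{types}. One can effectively find a finite set $\mathcal F$ of tuples, a type for each of them, and a strategy for Alice such that:

\textup{(a)} the type of a tuple determines the lengths of its components, and compatible tuples whose types have the same $\alpha_2,\ldots,\alpha_q$ are nested;

\textup{(b)} Alice names only tuples from $\mathcal F$, keeps the depth at most $(2d-1)k$, and forces Bob to use at least $K$ colors.
\end{theorem}

\begin{proof}
We add a coordinate number $0$, which will represent time, and build a family in $d+1$ coordinates that is hard to color even off-line.

\medskip\noindent\emph{Shapes.}
Let $\sigma_1,\ldots,\sigma_q$ be the vectors in $\{+1,-1\}^{d+1}$ that have $+1$ in coordinate $0$ and $-1$ in at least one other coordinate. Number them so that $\sigma_1=(+1,-1,\ldots,-1)$. As in the usual lexicographic examples without long monotone subsequences, put
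$$
a(\alpha)=(k^q,\ldots,k^q)+\sum_{j=1}^q\alpha_jk^{j-1}\sigma_j .
$$
The coordinates $a_0(\alpha),\ldots,a_d(\alpha)$ are positive integers. The \emph{shape} of $\alpha$ is the set of pairs $(i,\ell)$ with $0\le i\le d$ and $1\le\ell\le a_i(\alpha)$. We call such a pair a \emph{position in coordinate}~$i$.

If $j$ is the last index where types $\alpha$ and $\beta$ differ, then the $j$th term of $a(\alpha)-a(\beta)$ outweighs all earlier terms together. So this difference has no zero coordinates, and its vector of signs is $\pm\sigma_j$. This has two consequences.
\begin{itemize}
\item[(S1)] The shape of one type is never contained in the shape of another.
\item[(S2)] Suppose that, for distinct $\alpha,\beta$ in some set of types, the sign vector of $a(\alpha)-a(\beta)$ is always the same up to a global sign. Then the set has at most $k$ elements, since for some $j$ their $j$th entries are all different.
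\end{itemize}

\noindent\emph{Systems.}
A \emph{system} consists of a finite set of \emph{letters}, each having a position, and a family of \emph{blocks}. A block is a set of letters whose positions are distinct and form the shape of some type. Two letters are \emph{linked} if they belong to a common block. A \emph{section} is any set of letters with distinct positions. Two distinct blocks \emph{agree} if their union is a section. A system is \emph{hard} if every coloring of its blocks with $K-1$ colors gives the same color to two blocks that agree.

A \emph{decomposition} of a section $Z$ is a finite tree with a subset of $Z$, called a \emph{bag}, at every node, such that:
\begin{itemize}
\item for each letter of $Z$, the nodes whose bags contain it form a nonempty subtree;
\item any two linked letters of $Z$ lie in a common bag;
\item for each bag, the positions of its letters lie within a single shape.
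\end{itemize}
Pairwise intersecting subtrees of a tree have a common node. Hence any set of pairwise linked letters of $Z$ lies in one bag.

The following lemma adapts the iterated partite construction of~\cite{hn,hk} to systems.

\begin{lemma}\label{lem:system}
There is a hard system in which every section has a decomposition.
\end{lemma}

\begin{proof}
Call a system \emph{$s$-good} if all its sections with at most $s$ letters have decompositions. No section is larger than the total number of positions, so it suffices to find a hard $s$-good system for every $s$. For $s=0$, take one letter for each position and one block for each type. These $K$ blocks pairwise agree.

Let $Q$ be hard and $s$-good. We build a sequence of $(s+1)$-good systems, the last of which is hard. Each comes with a \emph{projection} $\pi$ to $Q$: a map of letters that preserves positions and takes blocks to blocks.

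The first system $P_0$ is a disjoint union. For each pair $b,b'$ of agreeing blocks of $Q$ it contains a fresh copy of $b\cup b'$, with the copies of $b$ and $b'$ as its blocks. To decompose a section of $P_0$, intersect it with every block and arrange these bags in a path, keeping the two bags of each pair adjacent.

Now we process the blocks of $Q$ one by one. Let $c$ be the next block, $P$ the current system, and $B$ the set of blocks of $P$ that project to $c$. If $B$ is empty, we keep~$P$. Otherwise, call a word $\lambda\in(B\cup\{\star\})^N$ with at least one star a \emph{line}, and let $\lambda[b]$ be the result of replacing all its stars by $b\in B$. By the Hales--Jewett theorem~\cite{hj}, we can choose $N$ so that every coloring of $B^N$ with $K-1$ colors has a line $\lambda$ for which all the words $\lambda[b]$ have the same color.

The next system $P'$ is a union of copies $\lambda(P)$, one for each line $\lambda$. The copy $\lambda(v)$ of a letter $v$ is defined as follows.
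\begin{itemize}
\item If $\pi(v)\in c$, then $\lambda(v)$ is a sequence of $N$ letters of $P$. Its $j$th entry is $v$ if $\lambda_j=\star$, and otherwise it is the letter of the block $\lambda_j$ that has the same position as~$v$. We call such letters of $P'$ \emph{shared}. Equal sequences are the same letter, even if they come from different lines.
\item If $\pi(v)\notin c$, then $\lambda(v)$ is a new letter, \emph{private} to $\lambda$.
\end{itemize}
The letter $\lambda(v)$ inherits the position and the projection of $v$. This is well defined, since all entries of a shared letter have the same position and projection. Each map $v\mapsto\lambda(v)$ is injective. The blocks of $P'$ are the sets $\lambda(b)$, for all lines $\lambda$ and all blocks $b$ of~$P$. We check three properties.

\smallskip
(1) \emph{Every coloring of $P'$ with $K-1$ colors has a copy $\lambda(P)$ in which all blocks projecting to $c$ have the same color.} Indeed, for $b\in B$ the block $\lambda(b)$ depends only on the word $\lambda[b]$. So the coloring induces a coloring of $B^N$, and the choice of $N$ applies.

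\smallskip
(2) \emph{If $\lambda(u)$ and $\lambda(v)$ are linked in $P'$, then $u$ and $v$ are linked in $P$.} Write $\lambda(u)=\mu(u')$ and $\lambda(v)=\mu(v')$, where $\mu$ is a line and $u',v'$ are linked in $P$. The case $\mu=\lambda$ is clear. Otherwise both letters are shared. Compare their $j$th entries for some $j$ with $\lambda_j=\star$. If $\mu_j=\star$, then $u=u'$ and $v=v'$. If not, both $u$ and $v$ belong to the block~$\mu_j$.

\smallskip
(3) \emph{The system $P'$ is $(s+1)$-good.} Let $Z$ be a section with at most $s+1$ letters. First we note that every proper subset $Y$ of $Z$ has a decomposition with all its shared letters in one bag. Indeed, $\pi$ maps $Y$ bijectively onto a section of $Q$ with at most $s$ letters, and it preserves links. So a decomposition of $\pi(Y)$ gives one of $Y$. The shared letters project into the block $c$, so their projections are pairwise linked and lie in one bag.

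If all letters of $Z$ are shared, then $Z$ itself can be the only bag. Otherwise $Z$ contains a letter private to some line $\lambda$. If $Z$ is contained in $\lambda(P)$, it has a decomposition by~(2), since $P$ is $(s+1)$-good. In the remaining case, let $Y_1$ consist of the letters of $Z$ that lie in $\lambda(P)$, and $Y_2$ of those that are not private to $\lambda$. These are proper subsets of $Z$ with union $Z$, and their common letters are shared. Every linked pair of $Z$ lies within $Y_1$ or within $Y_2$, because a letter private to $\lambda$ is linked only to letters of $\lambda(P)$. Decompose $Y_1$ and $Y_2$ as above, and join by an edge the two nodes whose bags contain their shared letters. The result is a decomposition of~$Z$.

\smallskip
After all blocks of $Q$ are processed, color the last system with $K-1$ colors. Applying~(1) to the steps in reverse order, we find a copy of $P_0$ in which the color of a block depends only on its projection. This gives a coloring of $Q$; blocks with no preimage are colored arbitrarily. Since $Q$ is hard, two agreeing blocks of $Q$ have the same color. The corresponding pair in our copy of $P_0$ also agrees and has one color. So the last system is hard.
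\end{proof}

\begin{lemma}\label{lem:depth}
In the system of Lemma~\ref{lem:system}, any set of pairwise agreeing blocks has at most $(2d-1)k$ elements.
\end{lemma}

\begin{proof}
Consider a nonempty set of such blocks. They have distinct types, and their union $Z$ is a section. Fix a decomposition of $Z$. Each of our blocks is contained in a bag, and by~(S1) any bag that contains a block is equal to it.

For $i=0,\ldots,d$, the block with the largest $a_i$ contains all letters of $Z$ in coordinate~$i$. Let $\rho_i$ be a node whose bag is this block, and let $H$ be the smallest subtree containing $\rho_0,\ldots,\rho_d$. If a bag contains a letter in coordinate $i$, then so do all bags on the way from it to $\rho_i$. In particular, every bag is contained in the bag of the nearest node of $H$. So each of our blocks is the bag of a node of~$H$.

If $H$ is a single node, we are done. Otherwise all its leaves are among the $\rho_i$, so it has at most $d-1$ nodes of degree at least $3$. Cutting $H$ at these nodes and at the $\rho_i$, we express it as a union of at most $2d-1$ paths. Draw one such path from left to right. For each $i$, the node $\rho_i$ is reached from all nodes of the path through the same end. If this is the right end, then $a_i$ increases from left to right along our blocks on the path; if it is the left end, then $a_i$ decreases. By~(S2), the path carries at most $k$ of our blocks.
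\end{proof}

\noindent\emph{The strategy.}
It remains to interpret coordinate $0$ as time. (For this correspondence between on-line and off-line coloring see~\cite{kw}.) Encode the letters of our system by distinct binary strings of a common length $L$. For a block, let $x_i$ be the concatenation of the codes of its letters in positions $(i,1),(i,2),\ldots$ We call $x_0$ the \emph{time} of the block and $(x_1,\ldots,x_d)$ its \emph{tuple}. Two distinct blocks agree exactly when their times are compatible and their tuples are compatible.

Let $\mathcal F$ be the set of these tuples. For a block of type $\alpha$ we have $|x_i|=La_i(\alpha)$. In particular, $|x_1|$ determines $\alpha$, so every tuple in $\mathcal F$ has a well-defined type. Statement~(a) follows from the choice of~$\sigma_1$.

The \emph{history} of a block $b$ is the list of all blocks whose times are prefixes of the time of $b$, including $b$ itself. We sort it by the length of the time, breaking ties by a fixed order on blocks. The tuples in a history are distinct: equal tuples have equal types, and hence equal times. By Lemma~\ref{lem:depth} they have depth at most $(2d-1)k$.

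Consider the finite game in which Alice names tuples from $\mathcal F$ subject to this depth bound, while Bob has $K-1$ colors and loses if he cannot answer. Suppose that Bob has a winning strategy. Color each block $b$ by his answer to its tuple when Alice plays the history of $b$. If two blocks agree, then the history of one is an initial segment of the history of the other, and their tuples are compatible. So they get different colors, contrary to hardness.

Hence Alice has a winning strategy. Both the system and the strategy can be found by exhaustive search. Against an unlimited palette, Alice numbers the colors in order of appearance and follows this strategy until the $K$th color appears.
\end{proof}

\subsection{All triples of values are possible}

\begin{theorem}\label{thm:triples}
Let $d\ge2$. For all nonnegative integers $n,m,t$ with $n\le m\le(2^d-1)n$ and $m\le t$ there is a tuple $\bz$ such that
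$$
S(\bz)=n+O(1),\qquad\KS(\bz\cnd\bz*)=m+O(1),\qquad T(\bz)=t+O(1).
$$
The constants do not depend on $n,m,t$.
\end{theorem}

Taking $m=(2^d-1)n$ shows that the factor in Theorem~\ref{thm:upper} is exact. Taking $n=m=0$ gives tuples on which (b)--(e) are bounded and (a) is unbounded. So for two or more tapes, monotone-conditional complexity does not characterize the complexity defined by machines.

\begin{proof}
We will play the coloring game in many places, using short descriptions and simple machines as colors. After each round of games we move to a region where some of the machines are certain to read too far.

A \emph{tree of height} $h$ is a map $g$ from strings of length at most $h$ to strings such that $g(w0)$ and $g(w1)$ are incompatible extensions of $g(w)$ whenever $|w|<h$. Such a map is injective, and it preserves both the prefix relation and incompatibility. We need a standard counting fact.

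\begin{lemma}\label{lem:tree}
If a set $V$ consists of more than $(\ell+1)^h$ strings of length $\ell$, then there is a tree of height $h$ whose values are prefixes of elements of $V$.
\end{lemma}

\begin{proof}
Let $\varphi(\ell,h)$ be the largest size of a set with no such tree. Then $\varphi(\ell,0)=0$ and $\varphi(0,h)\le1$. Split such a set by the first bit. Neither part has a tree of height $h$, and they cannot both have trees of height $h-1$. So $\varphi(\ell,h)\le\varphi(\ell-1,h)+\varphi(\ell-1,h-1)$, and induction gives $\varphi(\ell,h)\le(\ell+1)^h$.
\end{proof}

We describe an algorithm that, given $n,m,t$, \emph{marks} some tuples. The first component of each marked tuple begins with $\kappa=0^n10^m10^t1$, so tuples marked for different triples are incompatible.

\medskip\noindent\emph{Parameters.}
Put $k=k_1=(d+2)2^n$. Since $0\le m-n\le(q-1)n$, we can choose powers of two $k_2,\ldots,k_q\le2^n$ with product $2^{m-n}$. Then $K=(d+2)2^m$. Take $\mathcal F$ and Alice's strategy from Theorem~\ref{thm:alice}.

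There will be at most $R=2^{t-m}$ rounds. Let $h_{R+1}$ be the greatest length of a component of a tuple in $\mathcal F$. For $r=R,\ldots,1$, choose $\ell_r$ and $h_r$ so that
$$
2^{\ell_r}>d\,2^{2^t}(\ell_r+1)^{h_{r+1}},\qquad h_r=\ell_r+1+h_{r+1}.
$$

An \emph{arena} of height $h$ is a list $e=(e_1,\ldots,e_d)$ of trees of height $h$. Its tuples are all the values $e(\bv)=(e_1(v_1),\ldots,e_d(v_d))$. A machine is \emph{simple} if its complexity is less than $t$. Round $r$ starts with an arena $e$ of height $h_r$ such that:
\begin{itemize}
\item every tuple of the arena is incompatible with all tuples marked so far;
\item at least $(r-1)2^m$ simple machines are \emph{useless}, that is, stop at no tuple of the arena.
\end{itemize}
In the first round, $e_1(w)=\kappa w$ and $e_i(w)=w$ for $i>1$.

\medskip\noindent\emph{The games of round $r$.}
We play one game for each tuple $\bv$ whose components all have length $\ell_r$, one game after another. When Alice names $\bx\in\mathcal F$, we mark
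$$
\bz=e(v_10x_1,\ldots,v_d0x_d)
$$
and give it the type $\alpha$ of $\bx$. Then we wait for one of three enumerable events. The first one discovered determines Bob's answer; the three palettes are disjoint.
\begin{enumerate}
\item $S(\bz)<n$. Consider the tuples of this game that are answered by this rule and have the same $\alpha_2,\ldots,\alpha_q$. Their depth is less than $2^n$ since $S$ is admissible, and compatible ones are nested by Theorem~\ref{thm:alice}(a). Bob colors them as in Lemma~\ref{lem:ff}, with a separate palette for each $(\alpha_2,\ldots,\alpha_q)$.
\item $(p,\bz,\bz)\in D$ for some $p$ with $|p|<m$. The color is $p$.
\item A simple machine stops at $\bz$. The color is this machine.
\end{enumerate}
These answers are legal, because the map $\bx\mapsto\bz$ is injective and preserves compatibility. The first rule uses at most $2^{m-n}\cdot2^n=2^m$ colors, and the second uses fewer than $2^m$.

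If every wait in this game ends, Alice forces $K=(d+2)2^m$ colors, so at least $d2^m$ of them are machines. None of these machines is useless. Each stops at a proper extension of $e(\bv)$, and so has an exit tape at $e(\bv)$ (see the proof of Proposition~\ref{prop:domains}), which we can compute. Choose a set $G(\bv)$ of $2^m$ of these machines with the same exit tape $i(\bv)$.

\medskip\noindent\emph{The next arena.}
Suppose that all games of the round end. Some $i$ equals $i(\bv)$ for at least a $1/d$ fraction of the tuples $\bv$, and there are at most $2^{2^t}$ sets of simple machines. So we can fix the components $v_j$ for $j\ne i$, and a set $G$, in such a way that
$$
V=\{v_i\colon i(\bv)=i\text{ and }G(\bv)=G\}
$$
has at least $2^{\ell_r}/(d\,2^{2^t})$ elements. Lemma~\ref{lem:tree} gives a tree $g$ of height $h_{r+1}$ formed by prefixes of elements of $V$. Define the new arena, of height $h_{r+1}$, by
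$$
e'_i(w)=e_i(g(w)),\qquad e'_j(w)=e_j(v_j1w)\quad(j\ne i).
$$

Its tuples are tuples of the old arena. They are incompatible with those marked in this round: since $d\ge2$, there is a coordinate $j\ne i$, and there the arguments of $e_j$ differ in bit number $\ell_r+1$.

The machines in $G$ are now useless. Indeed, let $\by$ be a tuple of the new arena, and choose $v_i\in V$ with $y_i\preceq e_i(v_i)$. Together with the fixed components, this gives $\bv$ such that $e(\bv)$ is compatible with $\by$. On a point extending both, every machine in $G$ reads beyond $e_i(v_i)$ on tape $i$, so it does not stop at $\by$. Thus both conditions hold for the new arena, with $r+1$ in place of $r$.

\medskip\noindent\emph{Lower bounds.}
If all $R$ rounds ended, there would be at least $R2^m=2^t$ simple machines, which is impossible. So some wait is infinite, and the corresponding marked tuple satisfies
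$$
S(\bz)\ge n,\qquad\KS(\bz\cnd\bz*)\ge m,\qquad T(\bz)\ge t.
$$

\noindent\emph{Upper bounds.}
We show that every marked tuple satisfies the reverse inequalities up to $O(1)$. Run the algorithm for all permitted triples in parallel. Tuples marked in different games are incompatible.

The marked prefixes of any point come from a single game, so there are at most $(2d-1)(d+2)2^n$ of them, where $n$ is the parameter of that game. Choose $c$ with $2^c\ge(2d-1)(d+2)$. The function that equals $n+c$ on the tuples marked with parameter $n$, and $\infty$ on unmarked tuples, is admissible. By Theorem~\ref{thm:oracle}, $S(\bz)\le n+O(1)$.

For each triple, number its types by $1,\ldots,K$. Given $j$, we can enumerate all marked tuples, over all triples, whose type has number $j$. This set is prefix-free, because distinct tuples of one type in $\mathcal F$ have the same lengths and are therefore incompatible. By Proposition~\ref{prop:sets}, $\KS(\bz\cnd\bz*)\le\log K+O(1)=m+O(1)$.

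Finally, for a positive integer $j$ define a machine $M_j$ as follows. It reads $\kappa$ from the first tape and so learns $n,m,t$. If $j\le RK$, it interprets $j$ as a pair consisting of a round $r$ and a type $\alpha$. It simulates our algorithm until round $r$ starts, obtaining the arena $e$. Then, for each $i$ in turn, it reads tape $i$ until the whole string read there has the form $e_i(w)$ with $|w|=\ell_r+1+|x_i|$, where $|x_i|$ is the length prescribed by $\alpha$. After that it halts. For each $i$ the strings of this form are pairwise incompatible, so $M_j$ stops at every tuple of type $\alpha$ marked in round $r$. Hence $T(\bz)\le\log(RK)+O(1)=t+O(1)$.
\end{proof}

\subsection{Can finite extensions replace oracles?}

We return to one tape. Question~2 of~\cite{aps} asks whether $\KS(x\cnd x*)$ equals the maximum of $\KS(x\cnd z)$ over the finite extensions $z$ of $x$. It does not, because a long condition helps to approximate the halting problem $\mathbf{0}'$. Part~(b) below is a tree version of Vereshchagin's theorem~\cite{ver}, and its proof follows~\cite{bmsv}.

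\begin{proposition}\label{prop:finite}
Let $d=1$.

\textup{(a)} No total computable function $f$ satisfies $\KS(x\cnd x*)\le f(\max_{z\succeq x}\KS(x\cnd z))$ for all~$x$.

\textup{(b)} $\limsup_{z\succeq x,\ |z|\to\infty}\KS(x\cnd z)=\KS^{\mathbf{0}'}(x\cnd x*)+O(1)$.
\end{proposition}

\begin{proof}
(a) Let $b(n)$ be the longest finite running time of the optimal plain decompressor on descriptions of length at most $n$, and let $x_n=0^{b(n)}$. From $n$ and any upper bound for $b(n)$ we can compute $b(n)$. So $\KS(x_n\cnd z)\le\KS(n)+O(1)$ for all $z\succeq x_n$. From $n$ and $x_n$ we can compute a string of complexity greater than $n$, so $\KS(x_n)\ge n-O(\log n)$. The computable oracle $000\ldots$ extends $x_n$, so the same lower bound holds for $S(x_n)$ and for $\KS(x_n\cnd x_n*)$. If $f$ existed, we could take it increasing and obtain an unbounded computable lower bound for $\KS(n)$. There is no such bound.

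(b) For one tape, $\KS^{\mathbf{0}'}(x\cnd x*)$ is, up to $O(1)$, the length of a shortest $\mathbf{0}'$-description of a machine with oracle $\mathbf{0}'$ that stops at $x$. Given this description and $z$, replace $\mathbf{0}'$ by its part enumerated in $|z|$ steps, decode the machine, run it on $z$, and output what it has read when it halts. For all long $z\succeq x$ the result is $x$. This proves the inequality~$\le$.

For the converse, fix $n$ and let $U_z=\{y\colon\KS(y\cnd z)<n\}$. Go through all pairs $(x,N)$. Add $x$ to all the sets $U_z$ with $z\succeq x$ and $|z|\ge N$, provided that each of them keeps fewer than $2^n$ elements; in this case call $x$ \emph{accepted}. After finitely many additions the sets are still uniformly enumerable, so $\mathbf{0}'$ can check the proviso. If the upper limit for $x$ is less than $n$, then for large $N$ the addition changes nothing, and $x$ is accepted. Any finite number of accepted prefixes of one sequence lie in a common $U_z$, so the accepted strings have depth less than $2^n$. Coloring them as in the proof of Theorem~\ref{thm:upper}, we get $\KS^{\mathbf{0}'}(x\cnd x*)\le n+O(1)$ for each of them.
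\end{proof}

\section{Questions}

\begin{question}
Our main result concerns stopping times, where the object equals the condition. What is the best factor $c$ in the inequality $\KS(y\cnd\bx*)\le c\,S(y\cnd\bx)+O(1)$ for arbitrary objects $y$? For $d=1$ it is $2$, by~\cite{aps} and Theorem~\ref{thm:oracle}. For $d\ge2$, Theorem~\ref{thm:triples} gives the lower bound $2^d-1$, and we do not know the exact value. Is it $2^d$?
\end{question}

\begin{question}
The strings in Theorem~\ref{thm:triples} are very long, in part because the Hales--Jewett theorem is applied many times. Can $S(\bx)=n+O(1)$ and $\KS(\bx\cnd\bx*)=(2^d-1)n+O(1)$ be achieved with strings of length $2^{O(n)}$? Random families of boxes, such as those of~\cite{tomon}, may be useful here.
\end{question}

\begin{thebibliography}{99}

\bibitem{aps} M.~Andreev, G.~Posobin, A.~Shen, Plain stopping time and conditional complexities revisited, arXiv:1708.08100 (2017). Conference version: \emph{MFCS 2018}, LIPIcs 117, 2:1--2:12. Question numbers refer to the arXiv version.

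\bibitem{bmsv} L.~Bienvenu, An.~Muchnik, A.~Shen, N.~Vereshchagin, Limit complexities revisited, \emph{Theory of Computing Systems} 47 (2010), 720--736.

\bibitem{survey} B.~Bosek, S.~Felsner, K.~Kloch, T.~Krawczyk, G.~Matecki, P.~Micek, On-line chain partitions of orders: a survey, \emph{Order} 29 (2012), 49--73.

\bibitem{union} W.~Cames van Batenburg, M.~Chudnovsky, L.~Cook, J.~Davies, S.~Kim, S.~Oum, On the chromatic number of the union of comparability graphs, arXiv:2606.09415 (2026).

\bibitem{chs} A.~Chernov, M.~Hutter, J.~Schmidhuber, Algorithmic complexity bounds on future prediction errors, \emph{Information and Computation} 205 (2007), 242--261.

\bibitem{hj} A.~W.~Hales, R.~I.~Jewett, Regularity and positional games, \emph{Transactions of the AMS} 106 (1963), 222--229.

\bibitem{hk} J.~Hubi\v cka, M.~Kone\v cn\'y, Twenty years of Ne\v set\v ril's classification programme of Ramsey classes, arXiv:2501.17293 (2025).

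\bibitem{hn} J.~Hubi\v cka, J.~Ne\v set\v ril, All those Ramsey classes (Ramsey classes with closures and forbidden homomorphisms), \emph{Advances in Mathematics} 356 (2019); arXiv:1606.07979.

\bibitem{kp} G.~Kahn, G.~D.~Plotkin, Concrete domains, \emph{Theoretical Computer Science} 121 (1993), 187--277.

\bibitem{kw} T.~Krawczyk, B.~Walczak, On-line approach to off-line coloring problems on graphs with geometric representations, \emph{Combinatorica} 37 (2017), 1139--1179.

\bibitem{nr} J.~Ne\v set\v ril, V.~R\"odl, The partite construction and Ramsey set systems, \emph{Discrete Mathematics} 75 (1989), 327--334.

\bibitem{suv} A.~Shen, V.~A.~Uspensky, N.~Vereshchagin, \emph{Kolmogorov Complexity and Algorithmic Randomness}, AMS, 2017.

\bibitem{tomon} I.~Tomon, Lower bounds for piercing and coloring boxes, arXiv:2209.09887 (2022).

\bibitem{ver} N.~Vereshchagin, Kolmogorov complexity conditional to large integers, \emph{Theoretical Computer Science} 271 (2002), 59--67.

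\bibitem{vp} V.~Vovk, D.~Pavlovic, Universal probability-free prediction, \emph{COPA 2016}; extended version: arXiv:1603.04283.

\end{thebibliography}
\end{document}
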